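\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,amscd}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\begin{document}

\title{A short proof of Mukai's program in odd genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

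\begin{abstract}
Arbarello, Bruno and Sernesi showed that a general K3 section $C\subset S$ of odd genus $g\geq 11$ has a rank two Brill-Noether locus containing a K3 surface as a component, and that $S$ is a Fourier-Mukai transform of this component when $g\equiv 3 \bmod 4$. We give a proof that uses neither degeneration nor wall-crossing. One numerical lemma on slope stability determines both the points of the locus and its tangent spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

We work over $\CC$. Fix an integer $s\geq 5$ and put $g=2s+1$. Denote by $\cP_g$ the stack of pairs $(S,C)$ formed by a K3 surface and a smooth connected curve $C\subset S$ of genus $g$ whose class is primitive. It is irreducible, of finite type, and of dimension $19+g$. Forgetting the surface defines a morphism
$$
m_g:\cP_g\longrightarrow \cM_g ,
$$
which is birational onto its image by a theorem of Ciliberto, Lopez and Miranda \cite{CLM}.

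Mukai \cite{Mukai-BN} proposed to invert $m_g$ by means of the Brill-Noether locus $M_C(2,K_C,s)$, whose points are the semistable bundles of rank two on $C$ with determinant $K_C$ and $h^0\geq s+2$. He did so for $g=11$ in \cite{Mukai-11}. For $s\geq 7$ the locus has negative expected dimension. It nevertheless contains the bundles $E_L$ that Voisin \cite{Voisin} attaches to the pencils $L\in W^1_{s+2}(C)$. Arbarello, Bruno and Sernesi \cite{ABS} extended Mukai's result to higher genus by comparing the locus with the moduli space $M_v(S)$ of stable sheaves on $S$ with Mukai vector $v=(2,[C],s)$. We shall prove their two main theorems in the following form.

\begin{introthm}{\ref{main}}
For a general $(S,C)\in\cP_g$, restriction to $C$ is an isomorphism of schemes
$$
\sigma: M_v(S)\longrightarrow M_C(2,K_C,s).
$$
Hence $T=M_C(2,K_C,s)$ is a smooth K3 surface. It contains the Voisin bundles $E_L$.
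\end{introthm}

Theorem 6.1 of \cite{ABS} says that the $E_L$ lie on a unique component $V_C(2,K_C,s)$, that this component is generically smooth, and that $\sigma$ is an isomorphism onto its reduction. All of this is contained in the statement above, which is the rank two case of a theorem of Feyzbakhsh \cite{F1}.

For odd $s$ there is a Poincar\'e bundle $\cU$ on $C\times T$. With $\pi$ the projection to $T$, set
$$
h_{det}=\det R^1\pi_*\cU\otimes(\det\pi_*\cU)^{-1}.
$$

\begin{introthm}{\ref{torelli}}
Let $s$ be odd and let $(S,C)\in\cP_g$ be general. Then $h_{det}$ is a polarization of genus $g$ on $T$, and every K3 surface containing $C$ is isomorphic to $\wh T=M_{\wh v}(T)$, where $\wh v=(2,h_{det},s)$.
\end{introthm}

The finer assertions of \cite[Theorem 7.1]{ABS}, on the normalization of $\cU$, the embedding of $C$ in $\wh T$ and the dual polarization, are proved in \S\ref{FM}.

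The proof in \cite{ABS}, like Mukai's, specializes $S$ to an elliptic K3 surface of Picard rank two. It describes all the bundles there explicitly, using Clifford indices and quadric hulls, and then deforms back. Feyzbakhsh works directly in Picard rank one, by wall-crossing in the space of Bridgeland stability conditions. Her method also reaches bundles of higher rank and non-primitive curves \cite{F1,F2,F3,CLW}, which we do not consider.

The work closest to ours is that of Bakker and Farkas \cite[\S2]{BF}. Given a rank two bundle $F$ on $C$ with many sections, they observe that the kernel of $H^0(F)\otimes\OO_S\to F$ is unstable, with just two stable factors. They deduce that every point of $M_C(2,K_C,s)$ is the restriction of a bundle on $S$, and they note that this strengthens \cite{ABS}. Their argument concerns points, and does not treat the differential of $\sigma$ or the smoothness of the locus. For these, which are at the heart of the theorem of \cite{ABS}, the only proofs we know are those by degeneration and by wall-crossing.

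Our main observation is that the infinitesimal statement needs no further tool. The decomposition found by Bakker and Farkas has a purely numerical version, in which no curve appears (Lemma \ref{key}). For $[E]\in M_v(S)$, let $A$ be the kernel of $H^0(E)\otimes\OO_S\to E$. The sheaf studied in \cite{BF} has $A$ as a subsheaf and $E^\vee$ as a quotient. We apply the lemma also to an arbitrary extension \emph{in the opposite order},
$$
0\to E^\vee\to G\to A\to 0 ,
$$
and find that the destabilizing subsheaf of $G$ splits it. Thus $\Ext^1(A,E^\vee)=0$. Feyzbakhsh had identified this vanishing as the reason why $d\sigma$ is onto, and had proved it by wall-crossing (see \cite[\S1, \S3]{F3}). Here it takes a few lines (Corollary \ref{vanishing}), and one diagram then shows that $d\sigma$ is bijective. We also shorten the argument of \cite{BF} on points, by writing down a map $F\to E_{|C}$ directly. This removes their reduction to globally generated bundles and their analysis of torsion.

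Apart from generalities on sheaves, linear systems and moduli spaces, we quote two results: Mukai's basic theorem on $M_v(S)$ (Theorem \ref{mukai}) and, in \S\ref{FM}, the ampleness of the theta bundle. Neither involves Brill-Noether loci. The auxiliary surfaces of Picard rank two studied in \cite{ABS} play no role, and we make no claim about them.

\section{Stable sheaves on a K3 surface}\label{sheaves}

Following \cite{ABS}, we say that $(S,C)\in\cP_g$ is in the \emph{Rank-1 case} if $\Pic(S)=\ZZ\cdot[C]$. We assume this until the end of \S\ref{FM}. Put $H=\OO_S(C)$, so that $H^2=4s$. If a sheaf $G$ on $S$ has rank $r$ and $c_1(G)=dH$, we call $d$ its \emph{degree} and write its Mukai vector as
$$
v(G)=(r,d,m),\qquad m=\chi(G)-r .
$$
Thus $v=(2,1,s)$. On $S$, \emph{stable} means torsion free and stable for the slope $d/r$. A non-zero map between stable sheaves with the same Mukai vector is injective, hence an isomorphism. A stable sheaf is simple, so Riemann-Roch and Serre duality give $2rm-4sd^2=\chi(G,G)\leq 2$. In other words,
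\begin{equation}\label{bound}
G\ \text{stable}\quad\Longrightarrow\quad rm\leq 2sd^2+1 .
\end{equation}
For $d=\pm1$ the right hand side equals $g$.

For sheaves $E$ with Mukai vector $v$, Gieseker semistability and stability coincide, because rank and degree are coprime. Such a stable sheaf is locally free. Indeed $E^{\vee\vee}$ is stable with vector $(2,1,s+\ell)$, where $\ell$ is the length of $E^{\vee\vee}/E$, and (\ref{bound}) gives $\ell=0$. The bundle $E^\vee\cong E(-H)$ is stable with vector $(2,-1,s)$ and has no sections. Therefore
\begin{equation}\label{sections}
H^2(E)=0,\qquad h^0(E)=s+2+h^1(E),\qquad H^0(E)\hookrightarrow H^0(E_{|C}).
\end{equation}

For the next theorem see \cite{Mukai-Tata}, \cite[\S4.6, \S6.1]{HL} and \cite[Chapter 10]{Huy}. For a K3 surface $X$, let $\Lambda(X)$ be the lattice $\ZZ\oplus\Pic(X)\oplus\ZZ$ with quadratic form $(r,D,m)^2=D^2-2rm$.

\begin{theorem}[Mukai]\label{mukai}
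a) The moduli space $M=M_v(S)$ is a projective K3 surface, with tangent space $\Ext^1(E,E)$ at $[E]$.

b) If $s$ is odd, so that $2$ and $\chi(E)=s+2$ are coprime, there is a universal bundle $\cE$ on $S\times M$. Let $p$ and $q$ be the projections to $S$ and $M$. For any choice of $\cE$, the functor $\Phi=Rq_*(\cE\otimes p^*(-))$ is an equivalence $D^b(S)\to D^b(M)$, and on Mukai vectors it induces an isometry of $\Lambda(S)$ onto $\Lambda(M)$.
\end{theorem}

\begin{defin}
A sheaf on $S$ is \emph{negative} if all its non-zero subsheaves have negative degree.
\end{defin}

Negative sheaves are torsion free, and an extension of negative sheaves is negative. Since degrees are integers, \emph{a sheaf of degree $-1$ is negative if and only if it is stable}. The following lemma describes what happens in degree $-2$. It is modelled on the analysis of Lazarsfeld-Mukai bundles in \cite[\S2]{BF}.

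\begin{lem}\label{key}
Let $G$ be a negative sheaf with $v(G)=(n,-2,m)$, where $n,m\geq s+2$. Then there is an exact sequence
$$
0\to A\to G\to B\to 0
$$
in which $A$ and $B$ are stable of degree $-1$, and either

a) $B$ has rank one, or

b) $v(A)=(s,-1,2)$ and $v(B)=(2,-1,s)$, so that $n=m=s+2$.
\end{lem}

\begin{proof}
As $nm\geq(s+2)^2>8s+1$, the sheaf $G$ is not stable, by (\ref{bound}). So it has a subsheaf of rank $0<r<n$ and degree $d\geq-2r/n>-2$. Negativity forces $d=-1$, and then $r\geq n/2$.

Among the subsheaves of $G$ of degree $-1$ choose one, $A$, of maximal rank $a$. Then $n/2\leq a<n$. The saturation of $A$ still has degree $-1$, so we may assume that $B=G/A$ is torsion free. A non-zero subsheaf of $B$ of degree $\geq0$ would have as preimage a subsheaf of $G$ of degree $-1$ and rank $>a$. Hence $B$ is negative, as is $A$, and both are stable.

Write $v(A)=(a,-1,a')$ and $v(B)=(b,-1,b')$. We have $a\geq b$, and (\ref{bound}) gives $aa'\leq g$ and $bb'\leq g$. If $b\geq3$, then
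$$
m=a'+b'\leq\frac{gn}{ab}\leq\frac{gn}{3(n-3)}\leq\frac{(2s+1)(s+2)}{3(s-1)}<s+2,
$$
where the last inequality is equivalent to $s\geq5$. This is a contradiction, so $b\leq2$. If $b=2$, then $b'\leq s$, and $a=n-2\geq s$ gives $a'\leq2$. Since $a'+b'\geq s+2$, we get $b'=s$ and $a'=2$. Finally $2a\leq g$ gives $a=s$.
\end{proof}

\begin{cor}\label{vanishing}
Let $A_0$ and $B_0$ be stable sheaves with $v(A_0)=(s,-1,2)$ and $v(B_0)=(2,-1,s)$. Then
$$
\Hom(A_0,B_0)=\Ext^1(A_0,B_0)=0 .
$$
\end{cor}

\begin{proof}
The first group vanishes because $-1/s>-1/2$. Consider an extension
$$
0\to B_0\to G\to A_0\to0 .
$$
The sheaf $G$ is negative with vector $(s+2,-2,s+2)$. Let $A\subset G$ be given by Lemma \ref{key}. It has rank at least $s$, so it is not contained in $B_0$, and the induced map $A\to A_0$ is non-zero. In case a) this is impossible, since $A$ has slope $-1/(s+1)>-1/s$. In case b) we have $v(A)=v(A_0)$, so the map is an isomorphism and the extension splits.
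\end{proof}

\section{Lazarsfeld-Mukai bundles}\label{LM}

The contents of this section are known, see \cite{Laz} and \cite[\S2]{BF}. We include the short proofs.

Let $F$ be a vector bundle on $C$ with $H^0(F)\neq0$. Let $F'\subset F$ be the subsheaf generated by the global sections, and let $t$ be its rank on $C$. The sequence
$$
0\to G_F\to H^0(F)\otimes\OO_S\to F'\to0
$$
defines a sheaf $G_F$ on $S$ with no sections. It is locally free, because $F'$ has projective dimension one on $S$. As $h^0(F')=h^0(F)$, we have
\begin{equation}\label{vG}
v(G_F)=\bigl(h^0(F),\,-t,\,h^1(F')\bigr).
\end{equation}
When $F'$ and $F$ have the same rank, $h^1(F')=h^1(F)+\operatorname{length}(F/F')$.

\begin{lem}\label{negative}
The bundle $G_F$ is negative.
\end{lem}

\begin{proof}
Suppose that $N\subset G_F$ has rank $k>0$ and degree $\geq0$. Replacing $N$ by its double dual, we may take it locally free. A general projection $H^0(F)\otimes\OO_S\to\OO_S^{k}$ is injective on $N$. The resulting non-zero map $\det N\to\OO_S$ is an isomorphism, by the assumption on the degree. So $N\cong\OO_S^k$, contradicting $H^0(G_F)=0$.
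\end{proof}

\begin{cor}[Lazarsfeld]\label{laz}
a) Every line bundle $L$ on $C$ satisfies $h^0(L)h^1(L)\leq g$. In particular, if $\deg L\leq g-1$, then $h^0(L)\leq\sqrt g<s$.

b) Every $L\in W^1_{s+2}(C)$ is a complete base-point-free pencil, and $[G_L^\vee]\in M_v(S)$.
\end{cor}

\begin{proof}
We may assume $k=h^0(L)>0$. Let $\ell$ be the degree of the base divisor of $L$. The bundle $G_L$ is negative of degree $-1$, hence stable. By (\ref{bound}) and (\ref{vG}) we get $k(h^1(L)+\ell)\leq g$, which proves a). In b) this reads $k(k+s-2+\ell)\leq2s+1$, with $k\geq2$. So $k=2$, $\ell=0$ and $v(G_L)=(2,-1,s)$.
\end{proof}

For $L\in W^1_{s+2}(C)$, the \emph{Lazarsfeld-Mukai bundle} of $L$ is $\wt E_L=G_L^\vee$, and the \emph{Voisin bundle} $E_L$ is its restriction to $C$.

\section{The Brill-Noether locus in the Rank-1 case}\label{BN}

Let $M_C(2,K_C)$ be the moduli space of semistable bundles of rank two on $C$ with determinant $K_C$. We give $M_C(2,K_C,s)\subset M_C(2,K_C)$ its usual determinantal scheme structure. At a stable bundle $F$ with $h^0(F)=s+2$, its tangent space consists of the trace-free classes in the kernel of the cup product
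\begin{equation}\label{cup}
c_F: H^1(C,F^\vee\otimes F)\longrightarrow\Hom\bigl(H^0(F),H^1(F)\bigr).
\end{equation}

\begin{theorem}\label{rank1}
In the Rank-1 case, $E\mapsto E_{|C}$ defines an isomorphism of schemes
$$
\sigma:M_v(S)\longrightarrow M_C(2,K_C,s).
$$
\end{theorem}

We show in turn that $\sigma$ is well defined, that it is bijective, and that its differential is bijective. The first step uses the same elementary modification as \cite[Proposition 3.1]{ABS}.

\begin{prop}\label{stable}
If $[E]\in M_v(S)$, then $E_{|C}$ is stable.
\end{prop}

\begin{proof}
Otherwise $E_{|C}$ has a quotient line bundle $L$ with $\chi(L)\leq0$. The kernel $N$ of $E\to L$ is a rank two bundle with trivial determinant. It is thus self-dual, and $2h^0(N)\geq\chi(N)\geq s+2\geq7$. A non-zero section of $N$ cannot vanish along a curve, since $N\subset E$ and $E$ is stable. It therefore gives a sequence $0\to\OO_S\to N\to I_Z\to0$ with $Z$ finite. Then $h^0(N)\leq2$, a contradiction.
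\end{proof}

\begin{prop}\label{bijective}
Let $F$ be a semistable bundle on $C$ of rank two and degree $2g-2$, with $h^0(F)\geq s+2$. There is a unique $[E]\in M_v(S)$ such that $E_{|C}\cong F$. Moreover $H^1(E)=0$, the space $V=H^0(F)$ has dimension $s+2$ and equals $H^0(E)$, and evaluation of sections gives an exact sequence
\begin{equation}\label{syzygy}
0\to A\to V\otimes\OO_S\to E\to0
\end{equation}
with $A$ stable and $v(A)=(s,-1,2)$.
\end{prop}

\begin{proof}
Put $n=\dim V$. By semistability and Corollary \ref{laz} a), a rank one subsheaf of $F$ has $h^0<s$. So $F'$ has rank two. Also $\Hom(F',\OO_C)=0$, because the kernel of a non-zero map would have rank one and $h^0\geq n-1$. Since $\chi(F)=0$, formula (\ref{vG}) gives $v(G_F)=(n,-2,n+\ell)$, where $\ell$ is the length of $F/F'$.

By Lemma \ref{negative} we can apply Lemma \ref{key} to $G_F$, obtaining $A$ and $B$. Set $E=B^{\vee\vee}(H)$, and let $\beta:G_F\to E(-H)$ be the natural map, whose kernel is $A$. Let $f\in H^0(H)$ be an equation of $C$. As $f$ annihilates $F'$, multiplication by $f$ sends $V\otimes\OO_S$ into $G_F(H)$. Composing with $\beta$ we get a map $e:V\otimes\OO_S\to E$ and a commutative diagram
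$$
\begin{CD}
0@>>>G_F@>>>V\otimes\OO_S@>>>F'@>>>0\\
@. @VV{\beta}V @VV{e}V @VV{\varphi}V\\
0@>>>E(-H)@>{f}>>E@>>>E_{|C}@>>>0 .
\end{CD}
$$
The map $e$ is non-zero because $\beta$ is. It does not factor through $E(-H)$, which has no sections. Hence $\varphi\neq0$.

In case a) of the lemma we would have $E=\OO_S$, contradicting $\Hom(F',\OO_C)=0$. So we are in case b). Then $n=s+2$ and $F'=F$. The sheaf $B(H)$ is stable with vector $v$, hence locally free and equal to $E$, and so $\beta$ is onto. By Proposition \ref{stable}, $\varphi$ is a non-zero map from a semistable bundle to a stable one of the same rank and degree. It is thus an isomorphism, and the snake lemma gives (\ref{syzygy}). From (\ref{sections}) we get $H^0(E)=V$ and $H^1(E)=0$.

Suppose now that $[E_1]\in M_v(S)$ also restricts to $F$. Again $H^0(E_1)=V$ by (\ref{sections}). The evaluation $V\otimes\OO_S\to E_1$ sends $G_F$ into $E_1(-H)$, so it vanishes on $A$ by Corollary \ref{vanishing}. It induces a non-zero map $E\to E_1$, which must be an isomorphism.
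\end{proof}

\begin{prop}\label{tangent}
Let $[E]\in M_v(S)$ and $F=E_{|C}$. Restriction maps $\Ext^1(E,E)$ isomorphically onto $\ker c_F$.
\end{prop}

\begin{proof}
Since $E$ is locally free, $\Ext^1_S(E,F)=H^1(C,F^\vee\otimes F)$. Apply $\Hom_S(-,E)$ and $\Hom_S(-,F)$ to (\ref{syzygy}). As $H^1(E)=0$, we obtain a commutative diagram with exact rows
$$
\begin{CD}
V^\vee\otimes H^0(E)@>>>\Hom(A,E)@>>>\Ext^1(E,E)@>>>0\\
@VVV @VVV @VVV\\
V^\vee\otimes H^0(F)@>>>\Hom(A,F)@>>>\ker c_F@>>>0 .
\end{CD}
$$
The first vertical arrow is bijective by Proposition \ref{bijective}. The second is bijective by Corollary \ref{vanishing}, applied to $A$ and $E(-H)$. Hence so is the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank1}]
By adjunction, Proposition \ref{stable} and (\ref{sections}), restriction defines a morphism $\sigma$ from the smooth projective surface $M_v(S)$ to $M_C(2,K_C,s)$. It is bijective by Proposition \ref{bijective}, and its differential is injective by Proposition \ref{tangent}. So it is a surjective closed immersion. The target therefore has dimension two at every point. By Proposition \ref{tangent} its tangent spaces have dimension at most two. Hence it is smooth, and $\sigma$ is an isomorphism.
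\end{proof}

\section{The Fourier-Mukai transform of the Brill-Noether locus}\label{FM}

In this section $s$ is odd. We identify $M_v(S)$ with $T=M_C(2,K_C,s)$ through $\sigma$, and we write $\Pic(T)$ additively. Let $\cE$ be a universal bundle on $S\times T$. By the seesaw principle, $\det\cE=H\boxtimes N$ for some $N\in\Pic(T)$. The \emph{Fourier-Mukai transform} of $(S,H)$ is the pair $(T,\wh H)$, where
$$
\wh H=(s+2)N-2c_1(Rq_*\cE).
$$
This class does not depend on the choice of $\cE$. It agrees with the class $\psi-2sN$, where $\psi=q_*(p^*H\cdot c_2(\cE))$, used in \cite{Mukai-Dual} and \cite[\S7]{ABS}. Indeed Grothendieck-Riemann-Roch gives $2c_1(Rq_*\cE)=(3s+2)N-\psi$.

Once Theorem \ref{rank1} is known, the next result is a form of Mukai's duality \cite{Mukai-Dual}. We derive it directly from Theorem \ref{mukai}. The normalization of $\cU$ is that of \cite{Mukai-11} and \cite{ABS}.

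\begin{theorem}\label{fm}
Assume that we are in the Rank-1 case and that $s$ is odd. Up to isomorphism, there is a unique bundle $\cU$ on $C\times T$ such that
\begin{itemize}
\item[i)] $\cU_{|C\times\{[F]\}}\cong F$ for all $[F]\in T$;
\item[ii)] $\det\cU\cong K_C\boxtimes h_{det}$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[iii)] $h_{det}=\wh H$ is an ample generator of $\Pic(T)$, and $h_{det}^2=2g-2$;
\item[iv)] for $x\in C$, the bundle $\cU_x=\cU_{|\{x\}\times T}$ is stable, with Mukai vector $\wh v=(2,h_{det},s)$;
\item[v)] the map $x\mapsto\cU_x$ embeds $C$ in $\wh T=M_{\wh v}(T)$;
\item[vi)] this embedding extends to an isomorphism of $(S,H)$ with the Fourier-Mukai transform $(\wh T,\wh h_{det})$ of $(T,h_{det})$.
\end{itemize}
\end{theorem}

\begin{proof}
The bundle $\cU=\cE_{|C\times T}$ satisfies i). By Proposition \ref{bijective} and (\ref{sections}), the bundles in $M_v(S)$ have no higher cohomology. So $W=q_*\cE$ is locally free of rank $s+2$. Since $\cE(-p^*H)\cong\cE^\vee\otimes q^*N$, relative Serre duality gives
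\begin{equation}\label{images}
\Phi(\OO_S)=W,\qquad\Phi(H^{-1})=(W^\vee\otimes N)[-2].
\end{equation}
Pushing forward $0\to\cE(-p^*H)\to\cE\to\cU\to0$, we find $\pi_*\cU=W$ and $R^1\pi_*\cU=W^\vee\otimes N$. Writing $h$ for $h_{det}$, we get
\begin{equation}\label{hdet}
h=(s+2)N-2c_1(W)=\wh H .
\end{equation}

The bundles parametrized by $T$ are stable, so any bundle satisfying i) is $\cU\otimes\pi^*D$ for some $D\in\Pic(T)$. This twist leaves $h$ unchanged and replaces $N$ by $N+2D$. As $s$ is odd, (\ref{hdet}) shows that $h-N$ is divisible by two. As $\Pic(T)$ is torsion free, exactly one twist satisfies ii). We twist $\cE$ accordingly, so that from now on
$$
N=h,\qquad c_1(W)=\tfrac{s+1}{2}\,h .
$$

For any family of bundles in $M_C(2,K_C)$, the inverse of the determinant of cohomology is the pull-back of the theta line bundle of $M_C(2,K_C)$, and the latter is ample \cite{DN}. Hence $h$ is ample. For $x\in S$, put $\cE_x=\cE_{|\{x\}\times T}=\Phi(\OO_x)$. The sheaves $\OO_x$, $\OO_S$ and $H^{-1}$ have Mukai vectors
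$$
(0,0,1),\qquad(1,0,1),\qquad(1,-1,2s+1),
$$
which form a basis of $\Lambda(S)$. By Theorem \ref{mukai} b), the first Chern classes of their transforms generate $\Pic(T)$. By (\ref{images}) these classes are $h$, $\frac{s+1}2h$ and $\frac{s+3}2h$. So $\Pic(T)=\ZZ\cdot h$. Comparing the discriminants of $\Lambda(S)$ and $\Lambda(T)$ gives $h^2=4s$. This proves iii).

The Mukai vector of $\cE_x$ is isotropic, like that of $\OO_x$, and so it equals $(2,h,s)$. Since $\Phi$ is an equivalence, $\cE_x$ is simple, and $\cE_x\not\cong\cE_y$ for $x\neq y$. The class $h$ is effective by Riemann-Roch. If $\cE_x$ were not stable, then $\cE_x(-h)\cong\cE_x^\vee$ would have a non-zero section. This would give an endomorphism $\cE_x\to\OO_T\to\OO_T(h)\to\cE_x$ of rank one, which is impossible. This proves iv).

We now have an injective morphism $S\to\wh T$, $x\mapsto\cE_x$. Its target is a K3 surface, by Theorem \ref{mukai} a) applied to $(T,h)$. So it is an isomorphism, and v) follows. Finally, $|h|$ contains a smooth curve \cite{SD}, and we may apply iii) to $T$ and this curve. It shows that $\wh h$ is the ample generator of $\Pic(\wh T)$, which therefore corresponds to $H$. This proves vi).
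\end{proof}

\section{General pairs}\label{general}

The pairs in the Rank-1 case form the complement of countably many proper closed subsets of $\cP_g$. It remains to pass to a Zariski open set, and to take into account all the K3 surfaces that contain $C$.

\begin{theorem}\label{main}
There is a dense open substack $\cP^\circ\subset\cP_g$ on which the conclusions of Corollary \ref{laz}, of Theorem \ref{rank1} and, for odd $s$, of Theorem \ref{fm} hold, except that $h_{det}$ need not generate $\Pic(T)$. In particular, for $(S,C)\in\cP^\circ$, the locus $M_C(2,K_C,s)$ is a smooth K3 surface, isomorphic to $M_v(S)$ by restriction, and it contains the Voisin bundles.
\end{theorem}

\begin{proof}
Take an integral affine scheme $Y$, \'etale over the open part of $\cP_g$ where $C$ is ample. Some closed fibre of the family over $Y$ is in the Rank-1 case. Specialization of Picard groups of K3 surfaces is injective, so the geometric generic fibre is in the Rank-1 case too. Its ground field $\overline{\CC(Y)}$ is abstractly isomorphic to $\CC$, and hence the preceding sections apply to it.

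The moduli spaces and Brill-Noether loci in question exist as relative projective schemes, compatibly with base change \cite[Theorem 4.3.7]{HL}. The bundles $\cE$ and $\cU$ and the finitely many isomorphisms in Theorems \ref{rank1} and \ref{fm} are defined over a finite extension of $\CC(Y)$. They therefore extend, as bundles and isomorphisms, over an integral scheme $Y'$ \'etale over $Y$. Smoothness, stability and ampleness are open conditions in these proper families, so they hold on all fibres after shrinking $Y'$. The same is true of Corollary \ref{laz}, which imposes open conditions on finitely many relative schemes $W^r_d$, all proper over $Y'$. The proof of the uniqueness of $\cU$ is unchanged. We take for $\cP^\circ$ the image of $Y'$. The last assertion holds because $[E_L]=\sigma([\wt E_L])$.
\end{proof}

\begin{theorem}\label{torelli}
Let $s$ be odd and let $(S,C)\in\cP_g$ be general. Then $h_{det}$ is a polarization of genus $g$ on $T=M_C(2,K_C,s)$, and every K3 surface containing $C$ is isomorphic to $\wh T=M_{\wh v}(T)$.
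\end{theorem}

\begin{proof}
The first assertion is part of Theorem \ref{main}. For a pair in $\cP^\circ$, the surface $T$, the bundle $\cU$ and the embedding $C\subset\wh T$ are constructed from the curve alone, and $(S,C)\cong(\wh T,C)$. So $m_g$ is injective on $\cP^\circ$, and $m_g(\cP^\circ)$ has dimension $19+g$. The closure $Z$ of $m_g(\cP_g\setminus\cP^\circ)$ has smaller dimension. We may thus assume that $(S,C)\in\cP^\circ$ and $[C]\notin Z$.

Let $S'$ be any K3 surface containing $C$. We claim that the class of $C$ in $S'$ is primitive. Suppose that $C\sim kD$, with $k\geq2$ and $D^2=2\delta>0$, so that $g=k^2\delta+1$. Put $L=\OO_C(D)$. Neither $D-C$ nor $-D$ is effective, so the sections of $D$ and of $(k-1)D$ inject into $H^0(L)$ and $H^0(K_CL^{-1})$ respectively. Riemann-Roch on $S'$ then gives
$$
h^0(L)h^1(L)\geq(\delta+2)\bigl((k-1)^2\delta+2\bigr)\geq\bigl(2(k-1)^2+2\bigr)\delta+4\geq k^2\delta+4>g .
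$$
This contradicts Corollary \ref{laz} a), and proves the claim. Hence $(S',C)\in\cP_g$. As $[C]\notin Z$, this pair lies in $\cP^\circ$, and so $S'\cong\wh T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS}
E.~Arbarello, A.~Bruno, and E.~Sernesi.
Mukai's program for curves on a K3 surface.
{\em Algebr. Geom.}, 1:532--557, 2014. arXiv:1309.0496.

\bibitem{BF}
B.~Bakker and G.~Farkas.
The Mercat conjecture for stable rank 2 vector bundles on general curves.
{\em Amer. J. Math.}, 140:1277--1295, 2018. References are to arXiv:1511.03253.

\bibitem{CLW}
Y.~Cheng, Z.~Li, and H.~Wu.
Mukai's program for nonprimitive curves on K3 surfaces.
{\em J. Inst. Math. Jussieu}, 24:1053--1091, 2025.

\bibitem{CLM}
C.~Ciliberto, A.~Lopez, and R.~Miranda.
Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds.
{\em Invent. Math.}, 114:641--667, 1993.

\bibitem{DN}
J.-M.~Drezet and M.~S.~Narasimhan.
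Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques.
{\em Invent. Math.}, 97:53--94, 1989.

\bibitem{F1}
S.~Feyzbakhsh.
Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing.
{\em J. Reine Angew. Math.}, 765:101--137, 2020. arXiv:1710.06692.

\bibitem{F2}
S.~Feyzbakhsh.
Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing, II.
arXiv:2006.08410.

\bibitem{F3}
S.~Feyzbakhsh.
Hyperk\"ahler varieties as Brill-Noether loci on curves.
arXiv:2205.00681.

\bibitem{Huy}
D.~Huybrechts.
{\em Fourier-Mukai transforms in algebraic geometry}.
Oxford University Press, 2006.

\bibitem{HL}
D.~Huybrechts and M.~Lehn.
{\em The geometry of moduli spaces of sheaves}.
Aspects of Mathematics E31. Vieweg, 1997.

\bibitem{Laz}
R.~Lazarsfeld.
Brill-Noether-Petri without degenerations.
{\em J. Differential Geom.}, 23:299--307, 1986.

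\bibitem{Mukai-Tata}
S.~Mukai.
On the moduli space of bundles on K3 surfaces, I.
In {\em Vector bundles on algebraic varieties (Bombay, 1984)}, pages 341--413. Tata Inst. Fund. Res., 1987.

\bibitem{Mukai-11}
S.~Mukai.
Curves and K3 surfaces of genus eleven.
In {\em Moduli of vector bundles}, Lecture Notes in Pure and Appl. Math. 179, pages 189--197. Dekker, 1996.

\bibitem{Mukai-Dual}
S.~Mukai.
Duality of polarized K3 surfaces.
In {\em New trends in algebraic geometry}, London Math. Soc. Lecture Note Ser. 264, pages 311--326. Cambridge Univ. Press, 1999.

\bibitem{Mukai-BN}
S.~Mukai.
Non-abelian Brill-Noether theory and Fano 3-folds.
{\em Sugaku Expositions}, 14:125--153, 2001.

\bibitem{SD}
B.~Saint-Donat.
Projective models of K3 surfaces.
{\em Amer. J. Math.}, 96:602--639, 1974.

\bibitem{Voisin}
C.~Voisin.
Sur l'application de Wahl des courbes satisfaisant la condition de Brill-Noether-Petri.
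{\em Acta Math.}, 168:249--272, 1992.

\end{thebibliography}

\end{document}
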